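# Klein and Conformal Superspaces in All Dimensions: Supersymmetry at Infinity and Nahm's List

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when flat superspace, in any dimension $D\ge3$, in any signature and with any amount of supersymmetry, has a conformal compactification like the one built by Fioresi, Latini and Marrani in $D=(2,2)$. We assume only super-Poincaré symmetry. A compactification over the conformal quadric with a supersymmetric point at infinity exists exactly on Nahm's list. Off that list, flat superspace also has no proper extension as a supermanifold with a super-Poincaré structure. In $D\ge7$, for irreducible spinors or for positive Lorentzian supersymmetry, the only super-Poincaré equivariant completion over the quadric is a direct product. In particular, the conjectured Klein-conformal superspace exists in $D=(3,3)$ and does not exist in $D=(5,5)$.

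## 1. Introduction

*Supersymmetry* is closely tied to the composition algebras. In the critical dimensions $D=3,4,6,10$, vectors are Hermitian $2\times2$ matrices over $\mathbb R,\mathbb C,\mathbb H,\mathbb O$, and spinors are columns with two entries [3]. The split algebras $\mathbb C_s,\mathbb H_s,\mathbb O_s$ play the same role in the *Kleinian* signatures $(2,2)$, $(3,3)$, $(5,5)$.

*Conformal symmetry* requires adding points at infinity, which turns flat space-time into a projective quadric. In four dimensions the corresponding superspace is a flag supermanifold [4, 5], and it also has a Lagrangian description [2]. Its boundary contains a distinguished point $\iota$, representing timelike and spacelike infinity, which is fixed by the whole super-Poincaré group [6].

Fioresi, Latini and Marrani [1] realized $\mathcal N=1$ Klein superspace in $D=(2,2)$ as the big cell of a Lagrangian supermanifold over $\mathbb C_s$; a quantization followed in [7]. They conjectured that the construction extends to $D=(3,3)$ and $D=(5,5)$, while noting that the absence of a superconformal algebra could cause trouble in the second case.

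The known obstructions concern symmetry algebras. Nahm [8] classified the superconformal algebras, and Shnider [9] proved that there are none for $D>6$. Altomani and Santi [10] recovered the list from the symmetries of the odd distribution of flat superspace; see [11, 12] for the curved theory. These results exclude a *homogeneous* conformal superspace in $D>6$. They do not decide whether a compactification with less symmetry exists. This matters over $\mathbb O_s$, where a Lagrangian construction need not come with a transitive Lie supergroup.

In the present paper we remove the assumption of conformal symmetry, in two independent ways.

- If the super-Poincaré algebra acts on a completion over the quadric and fixes $\iota$, then the dimension and the supersymmetry are on Nahm's list. We assume no dilatations, special conformal generators, R-symmetry or odd distribution. The same analysis gives a uniqueness theorem in $D\ge7$.
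- If flat superspace has any proper connected extension carrying a super-Poincaré structure, the same conclusion holds. Here we assume no symmetry and no compactness.

To our knowledge both statements are new, and the first is the main one. The converse, existence on Nahm's list, is classical. The second statement uses Tanaka's mechanism [13, 11], which also underlies Howe's Weyl superspace [14], together with the classical principle that a complete canonical connection forbids extensions.

The plan of the paper is as follows. Section 2 collects the spinor algebra. Section 3 defines conformal completions and states the theorems. Section 4 studies the point at infinity, and Section 5 studies extensions of the odd distribution. Section 6 treats the critical Kleinian dimensions. Appendix A proves the spinor lemmas.

## 2. Spinors

Let $V$ be a real vector space of dimension $D\ge3$, with a non-degenerate form $(\cdot,\cdot)$ of any signature, and write $v^2=(v,v)$. An $\mathfrak{so}(V)$-module is *spinorial* if its complexification is a sum of spin or half-spin modules.

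A *supertranslation datum* $(V,W,\Gamma)$ consists of a spinorial module $W\ne0$ and a symmetric equivariant map $\Gamma:W\times W\to V$ such that $\Gamma(s,W)=0$ implies $s=0$. A submodule is *isotropic* if $\Gamma$ vanishes on it. The datum is on **Nahm's list** in the following cases:

- $D=3$ or $D=4$;
- $D=5$ and $\dim W=8$;
- $D=6$ and $W_{\mathbb C}$ contains only one chirality.

### 2.1 Clifford modules

In algebraic arguments we complexify and use an orthonormal basis, summing over repeated indices. Clifford multiplication by $v$ is $\hat v=v^a\gamma_a$, with $\hat v^2=v^2$, and $\gamma_{a_1\dots a_k}$ are the antisymmetrized products. We use three standard facts (*cfr.* [15]).

**(S1)** A spinorial module $U$ is one half of a graded Clifford module $U\oplus U^\sharp$. Equivariant maps extend uniquely to Clifford-linear maps, which we denote by the same letter. For non-null $y$ one has $\hat yU=U^\sharp$. For null $e\neq0$ one has $\ker\hat e\cap U=\hat eU^\sharp$.

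**(S2)** For spinorial $U,U'$, every equivariant map $V\otimes U\to U'$ has the form $\hat v\,g$, with $g:U\to U'^\sharp$ equivariant. For $D\geq5$, every equivariant map $\Lambda^2V\otimes U\to U'$ has the form $\gamma_{ab}\,g$, with $g:U\to U'$ equivariant. There is no non-zero equivariant map $\mathrm{Sym}^2_0V\otimes U\to U'$.

**(S3)** The trace of $\gamma_{a_1\dots a_k}$ on $U$ vanishes for even $k$ with $0<k<D$.

By (S2) and non-degeneracy, $\Gamma$ identifies $W^\sharp$ with $W^*$, in such a way that
$$(v,\Gamma(s,t))=\langle s,\hat vt\rangle .$$
We regard $\langle\cdot,\cdot\rangle$ as a symmetric form on $W\oplus W^*$. Each $\hat v$ is self-adjoint for it. Hence $\gamma_{a_1\dots a_k}$ is symmetric for $k=1,5$ and skew for $k=2,3$.

### 2.2 Four lemmas

The following statements are proved in Appendix A.

**Lemma 1.** *If $M\in\mathrm{End}(W)$ satisfies $\langle Ms,\hat vs\rangle=0$ for all $s,v$, then $M$ commutes with $\mathfrak{so}(V)$.*

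**Lemma 2.** *Let $D\ge5$. Suppose that there are $0\ne\eta\in W^*$ and a linear map $r:W\to\mathrm{End}_{\mathfrak{so}(V)}(W)$ such that*
$$\langle s,\gamma_as\rangle\gamma^a\eta+\tfrac12\langle\eta,\gamma_{ab}s\rangle\gamma^{ab}s=r(s)s\qquad\text{for all } s\in W. \tag{2.1}$$
*Then the datum is on Nahm's list. The same holds with $W$ and $W^*$ interchanged.*

**Lemma 3.** *Let $U$ be spinorial with $\dim U\ne D-2$. If $\varphi:U\to V$ is linear and $\widehat{\varphi(u)}\,u=0$ for all $u$, then $\varphi=0$.*

**Lemma 4.** *Let $D\ge5$, let $U$ be spinorial, and let $\sigma\in(U^\sharp)^*$. Suppose that*
$$\sigma(\gamma^au')\,\gamma_au=\sigma(\gamma^au)\,\gamma_au'$$
*for every null $e\ne0$ and all $u,u'\in\ker\hat e\cap U$. Then $\sigma=0$.*

## 3. Flat Superspace and Its Conformal Completions

Supermanifolds are real, smooth and Hausdorff [16]. *Flat superspace* is $\mathbf M=V\times\Pi W$, with coordinates $(x,\theta)$. The super-Poincaré algebra $\mathfrak p$ acts on it through the linear action of $\mathfrak{so}(V)$ and the vector fields
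$$P_v=v\cdot\partial_x,\qquad Q_s=s\cdot\partial_\theta+\Gamma(s,\theta)\cdot\partial_x .$$
They satisfy
$$Q_s^2=P_{\Gamma(s,s)},\qquad [P_v,Q_s]=0. \tag{3.1}$$

The conformal quadric is
$$\mathcal Q=\{[\xi^0:\xi:\xi^\infty]\ :\ \xi^2=\xi^0\xi^\infty\}.$$
It contains $V$ as the dense big cell $x\mapsto[1:x:x^2]$. Near $\iota=[0:0:1]$ we use the coordinates $y=x/x^2$. In these coordinates translations act by
$$K_v(y)=y^2v-2(v,y)y,\qquad \hat K_v(y)=-\hat y\hat v\hat y .$$

**Definition.** A *conformal completion* of $\mathbf M$ is a supermanifold $X$ with body $\mathcal Q$, whose restriction to the big cell is $\mathbf M$, and to which the vector fields of $\mathfrak p$ extend. We set
$$W_\infty=\{s\in W:\ Q_s\text{ vanishes at }\iota\}.$$
This is a submodule of $W$, because $\mathfrak{so}(V)$ fixes $\iota$.

**Example.** Let $W_0$ be an isotropic submodule with invariant complement $W_c$, and write $\theta=\theta_0+\theta_c$. After replacing $x$ by $x+\Gamma(\theta_0,\theta_c)$, the supercharges read
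$$Q_s=s\cdot\partial_{\theta_0}+2\Gamma(s,\theta_c)\cdot\partial_x\quad(s\in W_0),\qquad Q_t=t\cdot\partial_{\theta_c}+\Gamma(t,\theta_c)\cdot\partial_x\quad(t\in W_c).$$
Let $X$ be the total space of $\Pi\big(W_0\otimes\mathcal O(1)\oplus W_c\big)$ over $\mathcal Q$. Trivialize $\mathcal O(1)$ on the big cell by the Poincaré-invariant section $\xi^0$. All the fields extend, and $s\cdot\partial_{\theta_0}$ becomes $s\otimes\xi^0$. So $X$ is a conformal completion with $W_\infty=W_0$. For $W_0=0$ we obtain the *product completion* $\mathcal Q\times\Pi W$.

**Definition** (*cfr.* [10, 11])**.** A *super-Poincaré structure* is a distribution $\mathcal D$ of rank $0|\dim W$ on a supermanifold of dimension $D|\dim W$, admitting local frames $(F_\alpha,E_a)$ such that the $F_\alpha$ span $\mathcal D$ and
$$[F_\alpha,F_\beta]\equiv2\Gamma^a_{\alpha\beta}E_a\pmod{\mathcal D}.$$
Such frames are called *adapted*. The flat structure on $\mathbf M$ has the adapted frame $\bar F_s=s\cdot\partial_\theta-\Gamma(s,\theta)\cdot\partial_x$, $\bar E_a=-\partial_a$.

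**Theorem 1.** *For every supertranslation datum the following are equivalent.*

1. *The datum is on Nahm's list.*
2. *$\mathbf M$ has a conformal completion with $W_\infty=W$.*
3. *$\mathbf M$ is a proper open subsupermanifold of a connected supermanifold with a super-Poincaré structure extending the flat one.*

**Theorem 2.** *Let $X$ be a conformal completion.*

*(a) If $W_\infty$ is not isotropic, then its quotient by the radical of $\Gamma|_{W_\infty}$ is on Nahm's list. Thus for $D\ge7$ the submodules occurring as $W_\infty$ are exactly the isotropic ones.*

*(b) If $W_\infty=0$, then $X$ is the product completion.*

*In particular, if $D\ge7$ and $W$ has no non-zero isotropic submodule, then the product is the only conformal completion.*

The hypothesis on $W$ holds whenever $W$ is irreducible. It also holds for every positive Lorentzian supersymmetry algebra, because then $\Gamma(s,s)\ne0$ for $s\ne0$. So the uniqueness statement covers the type I, IIA, IIB and eleven-dimensional superspaces.

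**Remark.** The quadric is essential in condition 2. In every dimension the $Q_s$ extend to the projective superspace $\mathbb P(\mathbb R\oplus V\oplus\Pi W)$ and vanish at all its points at infinity.

## 4. Supersymmetry at the Point at Infinity

**Lemma 5.** *The odd tangent space $T$ at $\iota$ of a conformal completion is spinorial.*

*Proof.* Let $J\in\mathfrak{so}(V)$ be the normalized generator of a non-degenerate coordinate plane. Choose a non-null vector $e$ orthogonal to that plane. On the body, $J$ vanishes along the line $x=\lambda e$ and at its limit $\iota$, so it acts on the odd tangent spaces at these points.

At finite points that space is $W$, on which $J^2$ is the scalar $\pm\frac14$. By continuity $J^2$ is the same scalar on $T$. Hence every weight of $T_{\mathbb C}$ has the form $(\pm\frac12,\dots,\pm\frac12)$. ∎

The obstruction is local at $\iota$, and it does not depend on the odd dimension.

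**Proposition 6.** *Let $\mathfrak p$ act on a supermanifold whose body is a neighbourhood of $\iota$ in $\mathcal Q$, inducing the standard Poincaré action on the body. Suppose that every $Q_s$ vanishes at $\iota$, and that the odd tangent space $T$ at $\iota$ is spinorial. Then the datum is on Nahm's list.*

We assume that the datum is off the list, so that $D\ge5$, and derive a contradiction in four steps.

### 4.1 The second-order equations

Let $\mathfrak m$ be the maximal ideal at $\iota$. All the fields of $\mathfrak p$ preserve $\mathfrak m$, so they act on the complexification of $\mathcal O_\iota/\mathfrak m^3$.

By complete reducibility we can choose coordinates on which $\mathfrak{so}(V)$ acts linearly modulo $\mathfrak m^3$. We take even $V$-valued coordinates $y$, restricting to $x/x^2$ on the body, and odd $T$-valued coordinates $\eta$. By (S2), modulo $\mathfrak m^3$,
$$\begin{aligned}
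Q_sy&=b(s,\eta)+B(s,\eta,y),&\qquad Q_s\eta&=\hat y\,gs+y^2fs+\tfrac12A(s;\eta,\eta),\\
P_vy&=K_v(y)+(\text{quadratic in }\eta),& P_v\eta&=L(v)\eta+L'(v,y)\eta .
\end{aligned}$$
All coefficients are multilinear and equivariant. Here $g:W\to T^\sharp$ and $f:W\to T$, and $A$ is skew in its last two arguments.

Put $v=\Gamma(s,s)$. The $yy$ terms of $Q_s^2y=P_vy$, and the $\eta$ and $y\eta$ terms of $Q_s^2\eta=P_v\eta$, give
$$B(s,\hat ygs,y)+y^2b(s,fs)=K_v(y), \tag{4.1}$$
$$\hat b(s,\eta)\,gs=L(v)\eta, \tag{4.2}$$
$$A(s;\hat ygs,\eta)+\hat B(s,\eta,y)\,gs+2(y,b(s,\eta))\,fs=L'(v,y)\eta. \tag{4.3}$$
For arbitrary $v$, the $y$ and $yy$ terms of $[P_v,Q_s]\eta=0$ give
$$L(v)\hat ygs=0,\qquad L'(v,y)\hat ygs+y^2L(v)fs=-\hat y\hat v\hat y\,gs. \tag{4.4}$$
Equations (4.2) and (4.3) are linear in $\eta$, so from now on $\eta$ denotes an ordinary element of $T$.

### 4.2 Normalization

Let $W_2=\ker g$, and let $W_1$ be an invariant complement. Put $U=gW$, so that $U^\sharp\subset T$. Choose an invariant projection $\pi:T\to U^\sharp$, and let $g^{-1}:U\to W_1$ be the inverse of $g|_{W_1}$.

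The coordinate change $\eta\mapsto\eta-fg^{-1}(\hat y\pi\eta)$ leaves $g$ unchanged and makes $f=0$ on $W_1$. Applying (4.4) to $s\in W_1$ and to $s\in W_2$, we then find
$$L'(v,y)=-\hat y\hat v\ \text{ on }U^\sharp,\qquad L(v)=0\ \text{ on }U^\sharp+fW. \tag{4.5}$$

For $s\in W_2$ and null $y$, equation (4.1) reads $(\Gamma(s,s),y)\,y=0$. Therefore **$W_2$ is isotropic**, and $U\ne0$.

We also have $\dim U\neq D-2$. Indeed, for $D\ge5$ a spinorial module of dimension $D-2$ exists only when $D=6$. In that case both chiral parts of $W$ are non-zero, since the datum is off the list. They are $\Gamma$-orthogonal, so each is non-degenerate and neither lies in $W_2$. Hence $\dim U\ge8$.

Now let $\eta\in U^\sharp+fW$. By (4.2) and (4.5), $\hat b(s,\eta)gs=0$ for all $s$. Polarizing against an element of $W_2$ shows that $b(W_2,\eta)=0$. So $b(\cdot,\eta)$ factors through $U$, and Lemma 3 gives $b(\cdot,\eta)=0$.

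Equations (4.1) and (4.3) therefore reduce, for $s\in W$ and $\eta\in U^\sharp$, to
$$B(s,\hat ygs,y)=K_{\Gamma(s,s)}(y), \tag{4.6}$$
$$A(s;\hat ygs,\eta)+\hat B(s,\eta,y)\,gs=-\hat y\,\hat\Gamma(s,s)\,\eta. \tag{4.7}$$

### 4.3 The map $g$ is injective

Fix $s\in W_2$. Since $W_2$ is isotropic, $\langle s,\cdot\rangle$ vanishes on $W_2^\sharp$. It descends to a functional $\sigma$ on $U^\sharp$, with $\sigma(\gamma^agt)=\Gamma(s,t)^a$.

Polarizing (4.6) gives
$$B^a(s,\hat ygt,y)=2K^a_{\Gamma(s,t)}(y)=-2\sigma(\hat y\gamma^a\hat y\,gt).$$
Hence $B^a(s,\eta,y)=-2\sigma(\hat y\gamma^a\eta)$ for $\eta\in U^\sharp$. This holds first for non-null $y$, and then for all $y$ by linearity.

Polarizing (4.7), with $u=gt\in U$, now gives
$$A(s;\hat yu,\eta)-2\sigma(\hat y\gamma^a\eta)\gamma_au=-2\sigma(\gamma^au)\,\hat y\gamma_a\eta .$$
Take $y=e$ null and $\hat eu=0$, and put $u'=\hat e\eta$. Using $\hat e\gamma^a=2e^a-\gamma^a\hat e$, the equation becomes
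$$\sigma(\gamma^au')\gamma_au=\sigma(\gamma^au)\gamma_au' .$$
By (S1), $u'$ is an arbitrary element of $\ker\hat e\cap U$. Lemma 4 gives $\sigma=0$, and so $s=0$.

### 4.4 The Fierz identity

We may now identify $U=W$ and $U^\sharp=W^*$. By (S2) there are $\alpha,\beta\in\mathrm{End}_{\mathfrak{so}(V)}(W)$ such that, for $\eta\in W^*$,
$$B^a(s,\eta,y)=-\langle(1+\alpha)s,\hat y\gamma^a\eta\rangle+\langle\beta s,\eta\rangle y^a .$$
Equation (4.6) becomes
$$y^2\langle\alpha s,\gamma^as\rangle+\langle(\beta-2\alpha)s,\hat ys\rangle\,y^a=0.$$
Taking first null $y$ and then arbitrary $y$, we obtain
$$\langle\alpha s,\gamma^as\rangle=\langle\beta s,\gamma^as\rangle=0.$$
Any $\chi\in W^*$ can be written as $\hat zs$ with $z$ non-null, and $\hat z\gamma^a\hat z$ is again a vector. So also $\langle\alpha\chi,\gamma^a\chi\rangle=0$.

It follows that the equivariant map
$$A'(s;\chi,\eta)=\pi A(s;\chi,\eta)-\langle\alpha\chi,\gamma^a\eta\rangle\gamma_as+\langle\beta s,\eta\rangle\chi-\langle\beta s,\chi\rangle\eta$$
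is skew in $\chi,\eta\in W^*$. With $v=\Gamma(s,s)$, the projection of (4.7) to $W^*$ reads
$$A'(s;\hat ys,\eta)-\langle\hat ys,\gamma^a\eta\rangle\gamma_as=-\hat y\hat v\eta. \tag{4.8}$$

Since $\gamma_{abc}$ is skew, $\langle s,\gamma_{ab}\hat ys\rangle=v_ay_b-v_by_a$. Therefore
$$\tfrac12\langle s,\gamma_{ab}\hat ys\rangle\gamma^{ab}-\langle s,\hat ys\rangle=-\hat y\hat v. \tag{4.9}$$
Define an equivariant bilinear map $R:W\times W^*\to\mathrm{End}(W^*)$ by
$$R(s,\chi)\eta=A'(s;\chi,\eta)-\langle\chi,\gamma^a\eta\rangle\gamma_as-\tfrac12\langle s,\gamma_{ab}\chi\rangle\gamma^{ab}\eta+\langle s,\chi\rangle\eta .$$
By (4.8) and (4.9), $R(s,\hat ys)=0$ for all $s,y$.

Each matrix entry of $R$ has the form $\langle Ms,\chi\rangle$, with $M$ as in Lemma 1, so it is an invariant pairing. Equivariance of $R$ then shows that every $R(s,\chi)$ commutes with $\mathfrak{so}(V)$.

Finally, set $\eta=\chi$ and use $A'(s;\chi,\chi)=0$:
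$$\langle\chi,\gamma_a\chi\rangle\gamma^as+\tfrac12\langle s,\gamma_{ab}\chi\rangle\gamma^{ab}\chi=\big(\langle s,\chi\rangle-R(s,\chi)\big)\chi .$$
For any fixed $s\ne0$, this is (2.1) with $W$ and $W^*$ interchanged. By Lemma 2 the datum is on Nahm's list. This contradiction proves Proposition 6. ∎

### 4.5 Proof of Theorem 2

(a) Choose an invariant complement $W_0$ to the radical of $\Gamma|_{W_\infty}$ in $W_\infty$. By Lemma 5, Proposition 6 applies to the super-Poincaré algebra of $(V,W_0,\Gamma)$. Every isotropic submodule occurs by the Example of Section 3. Taking $W_\infty=W$ also proves $2\Rightarrow1$ in Theorem 1.

(b) Let $Z\subset\mathcal Q$ be the set of points where the $Q_s$ fail to span the odd tangent space. It is closed and disjoint from the big cell. It is translation invariant, because $[P_v,Q_s]=0$.

Translations act on the boundary by
$$[0:\xi:\xi^\infty]\mapsto[0:\xi:\xi^\infty+2(v,\xi)],$$
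so the closure of every boundary orbit contains $\iota$. If $W_\infty=0$, then $\iota\notin Z$, and hence $Z$ is empty.

Let $\vartheta$ be the coordinates of $\Pi W$. Define a morphism $\Phi:\mathcal Q\times\Pi W\to X$ by
$$\Phi^*\phi=\big(e^{\vartheta^\alpha Q_\alpha}\phi\big)\big|_{\mathcal Q},$$
where the exponential is a finite sum. The morphism $\Phi$ is the identity on bodies, and its differential is bijective because $Z$ is empty. So it is an isomorphism.

On the big cell, $\Phi^*x=x$ and $\Phi^*\theta=\vartheta$. By density, $\Phi$ intertwines the two actions of $\mathfrak p$. ∎

## 5. Extensions of the Super-Poincaré Structure

### 5.1 The first prolongation

Let $\mathfrak g_0$ be the algebra of degree-zero derivations of the supertranslation algebra $\mathfrak n=V\oplus W$. The first Tanaka prolongation $\mathfrak g_1$ consists of the pairs of linear maps $\rho:W\to\mathfrak g_0$, $\varphi:V\to W$ such that
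$$\rho(s)s=\varphi(\Gamma(s,s)),\qquad\rho(s)v=2\Gamma(s,\varphi(v)). \tag{5.1}$$
For full Clifford modules, the next statement is contained in [10]. We need chiral modules as well, so we give a proof. Its first and last steps follow [10].

**Lemma 7.** *One has $\dim\mathfrak g_1\le\dim W$, and $\mathfrak g_1=0$ off Nahm's list.*

*Proof.* We work over $\mathbb C$. The form $(v,\Gamma(\cdot,\cdot))$ is degenerate exactly when $v$ is null, so $\mathfrak g_0$ acts conformally on $V$. Elements acting trivially on $V$ satisfy the hypothesis of Lemma 1.

By (5.1), $(\rho(s)v,v)=2\langle s,\hat v\varphi(v)\rangle$, and this must be proportional to $v^2$. Hence $\varphi(v)=\hat v\eta$ for some $\eta\in W^*$. Then
$$(\rho(s)v)_a=2\langle s,\eta\rangle v_a+2\langle s,\gamma_{ab}\eta\rangle v^b,\qquad \rho(s)|_W=\langle s,\eta\rangle+\tfrac12\langle s,\gamma_{ab}\eta\rangle\gamma^{ab}+r_0(s),$$
where $r_0(s)$ is as in Lemma 1. The first equation in (5.1) is now (2.1), with $r(s)=\langle s,\eta\rangle+r_0(s)$. Off the list, Lemma 2 gives $\eta=0$.

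It remains to show that $\eta=0$ implies $r_0=0$. In that case $r_0(s)s=0$, so the trilinear form $\langle r_0(s)t,\gamma_{123}u\rangle$ is skew in $s,t$. It is symmetric in $t,u$, since
$$\langle r_0(s)t,\gamma_1\gamma_2\gamma_3u\rangle=-\langle\gamma_2\gamma_3r_0(s)u,\gamma_1t\rangle=\langle r_0(s)u,\gamma_{123}t\rangle .$$
A trilinear form with both properties vanishes. ∎

### 5.2 Proof of $3\Rightarrow1$

Let the datum be off the list, and suppose that $\mathbf M\subsetneq X$ as in condition 3. By connectedness there is a smooth path $c:[0,1]\to X$ in the body, with $c([0,1))\subset V$ and $c(1)\notin V$. We may assume that it lies in an open set $O$ carrying an adapted frame $(F_\alpha,E_a)$.

On $O\cap\mathbf M$ write
$$F_\alpha=k_\alpha^\beta\bar F_\beta,\qquad E_a=h_a^b\bar E_b+\varphi_a^\beta F_\beta ,$$
with $k,h$ even and invertible, and $\varphi$ odd. Adaptedness says that $(k,h)$ is an automorphism of $\mathfrak n$. Therefore
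$$\rho_\alpha=\big((F_\alpha k)k^{-1},\,(F_\alpha h)h^{-1}\big)$$
is a $\mathfrak g_0$-valued odd function. Computing the brackets in the flat frame gives
$$[F_\alpha,F_\beta]=2\Gamma^a_{\alpha\beta}E_a+\big(\rho_{\alpha\beta}{}^\gamma+\rho_{\beta\alpha}{}^\gamma-2\Gamma^a_{\alpha\beta}\varphi_a^\gamma\big)F_\gamma,$$
$$[F_\alpha,E_a]\equiv\big(\rho_{\alpha a}{}^b-2\varphi_a^\beta\Gamma^b_{\alpha\beta}\big)E_b\pmod{\mathcal D}.$$

The two expressions in parentheses are structure functions of the frame, so they are smooth on all of $O$. They are the image of $(\rho,\varphi)$ under a constant linear map, whose kernel is described by (5.1). This kernel is zero by Lemma 7. Applying a constant left inverse shows that $\rho$ and $\varphi$ extend smoothly to $O$.

From $F_\alpha h=\rho_\alpha h$ we get $F_\alpha F_\beta h=(F_\alpha\rho_\beta-\rho_\beta\rho_\alpha)h$. The image of $\Gamma$ spans $V$, so the first bracket formula gives
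$$E_ah=\Omega_ah,\qquad\text{with }\Omega_a\text{ smooth on }O.$$

Restrict to the body and write $\dot c=\dot c^aE_a$. Along $c$ we have
$$\dot h=\dot c^a\Omega_a h,\qquad \dot x^b=-\dot c^ah_a^b .$$
The first equation is linear, with coefficients continuous on $[0,1]$, so $h$ is bounded. By the second, $x(c(t))$ converges in $V$ as $t\to1$. Since $X$ is Hausdorff, $c(1)\in V$, a contradiction. ∎

### 5.3 Existence on Nahm's list

We recall the classical construction, checking that it applies to every real form.

Each complex datum on the list is the negative part of a simple graded Lie superalgebra $\mathfrak s=\mathfrak s_{-2}\oplus\dots\oplus\mathfrak s_2$ [8, 10]. It is one of $\mathfrak{osp}(N|4)$, $\mathfrak{sl}(4|N)$ (or $\mathfrak{psl}(4|4)$), $F(4)$ and $\mathfrak{osp}(8|2N)$. Its even part is the sum of the conformal algebra and an ideal of degree zero. Its odd part $\mathfrak s_{-1}\oplus\mathfrak s_1$ is a spinorial module for the conformal algebra, with $\dim\mathfrak s_1=\dim W$.

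The algebra $\mathfrak s$ embeds in the Tanaka prolongation of $\mathfrak n_{\mathbb C}$, and by Lemma 7 it contains the whole degree-one part. It is generated by $\mathfrak s_{\pm1}$, so it is stable under complex conjugation. Let $\mathfrak h\supset\mathfrak p$ be the resulting real form, and let $H$ be its simply connected supergroup.

The reduced group of $H$ acts on $\mathcal Q$ through the conformal factor. The stabilizer of the origin normalizes $\mathfrak h_2$. Hence it normalizes $\mathfrak h_1$, which is the annihilator of $\mathfrak h_2$ in the odd part. Together with $\mathfrak h_{\ge0}$, this stabilizer defines a closed subsupergroup $P$.

The quotient $H/P$ has body $\mathcal Q$ and big cell $\mathbf M$. At $\iota$ the role of $\mathfrak h_2$ is played by $V$, whose annihilator in the odd part is $W$. So $W_\infty=W$. Moreover, $\mathfrak h_{\ge-1}/\mathfrak h_{\ge0}$ defines an invariant super-Poincaré structure extending the flat one. This proves $1\Rightarrow2$ and $1\Rightarrow3$, and completes the proof of Theorem 1. ∎

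## 6. Klein and Klein-Conformal Superspaces in the Critical Dimensions

### 6.1 $D=(2,2)$

Here $W=\mathbb C_s^2$. The Klein-Poincaré supergroup of [1] fixes the plane spanned by $\mathbf e_3,\mathbf e_4$, so the Lagrangian superspace of [1] has $W_\infty=W$.

The two proper non-zero submodules of $W$ are the closures of the non-generic spinor orbits found in [1]. They are isotropic, so they also occur as $W_\infty$, by the Example of Section 3.

### 6.2 $D=(3,3)$

In this case the supermanifold of Section 5.3 has the conjectured Lagrangian form, for every $\mathcal N$. We only need to rewrite the known $\mathfrak{osp}(8|2\mathcal N)$ flag supermanifold over $\mathbb H_s$.

On columns $(a;c;\beta)\in\mathbb H_s^{4|\mathcal N}$, where $a$ and $c$ have two even entries each and $\beta$ is odd, consider the form
$$a^\dagger c'-c^\dagger a'+\beta^\dagger\beta' .$$
Here $\dagger$ transposes and conjugates in $\mathbb H_s$, leaving the Grassmann coefficients unchanged.

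Under $\mathbb H_s\cong M_2(\mathbb R)$, conjugation is $q\mapsto\epsilon q^t\epsilon^{-1}$, with $\epsilon$ the standard symplectic matrix. The form thus corresponds to an orthosymplectic form on $\mathbb R^{8|2\mathcal N}$, of even signature $(4,4)$. Isotropic free submodules of rank $2|0$ correspond to isotropic $4|0$-planes.

Let $\mathcal L$ be the component containing $(\mathbb I;0;0)$. Its body is $\mathcal Q$, by triality, and its big cell is
$$\big\{(\mathbb I;\mathcal Y;\zeta):\ \mathcal Y^\dagger=\mathcal Y+\zeta^\dagger\zeta\big\}.$$
Write $\mathcal Y=\mathcal X-\frac12\zeta^\dagger\zeta$, so that $\mathcal X$ is Hermitian. For $\tau$ Hermitian and $\chi$ odd, the map
$$(a;c;\beta)\mapsto\big(a;\ c+(\tau-\tfrac12\chi^\dagger\chi)a-\chi^\dagger\beta;\ \beta+\chi a\big)$$
preserves the form. On the big cell it acts as the supertranslation
$$\mathcal X\mapsto\mathcal X+\tau+\tfrac12(\zeta^\dagger\chi-\chi^\dagger\zeta),\qquad\zeta\mapsto\zeta+\chi .$$
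It fixes $\iota=(0;\mathbb I;0)$. Thus $\mathcal L$ is the Klein-conformal superspace in $D=(3,3)$.

### 6.3 $D=(5,5)$

Here $W=\mathbb O_s^2$ is irreducible, and the datum is off Nahm's list. Theorems 1 and 2 give the following.

**Corollary.** *The $\mathcal N=1$ Klein superspace in $D=(5,5)$ has exactly one conformal completion, namely $\mathcal Q\times\Pi\mathbb O_s^2$. No non-zero supercharge vanishes at any point of it. Moreover, this Klein superspace has no proper connected extension carrying a super-Poincaré structure.*

The conjecture of [1] therefore holds in $D=(3,3)$ and fails in $D=(5,5)$. The failure does not depend on how one defines Lagrangian subspaces over $\mathbb O_s$, or on whether a supergroup acts transitively on them. No completion can have the supersymmetric point at infinity, or the odd distribution, of the lower-dimensional models.

## Appendix A. Proofs of the Spinor Lemmas

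**Proof of Lemma 1.** Polarization gives $\hat vM=-M^t\hat v$ on $W$. Multiplying on both sides by a non-null $\hat v$ gives $M\hat v=-\hat vM^t$ on $W^*$. Hence $\hat z\hat vM=-\hat zM^t\hat v=M\hat z\hat v$ for all $z,v$. ∎

**Proof of Lemma 2.** We compare the 1-form and 5-form components of (2.1), as is usual for Fierz identities. Let $w_\alpha$ and $w^\alpha$ be dual bases of $W$ and $W^*$. Let $c=\gamma_1\cdots\gamma_k$, with $k=1$ or $k=5$.

The tensor $w_\alpha\otimes cw^\alpha$ is symmetric, so we may substitute it for $s\otimes s$ in (2.1). By (S1), the right-hand side becomes $c\zeta$, where $\zeta=r(w_\alpha)w^\alpha$ does not depend on $c$. We obtain
$$\mathrm{tr}_{W^*}(\gamma_ac)\,\gamma^a\eta+\tfrac12\gamma^{ab}c\,\gamma_{ba}\eta=c\zeta .$$
From $\gamma^bc\gamma_b=(-1)^k(D-2k)c$ it follows that
$$\gamma^{ab}c\,\gamma_{ba}=\big((D-2k)^2-D\big)c .$$

Put $m=\dim W$. For $k=1$ we find
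$$\zeta=\big(m+\tfrac12((D-2)^2-D)\big)\eta .$$
For $k=5$ and $D\ne6$, all the traces vanish by (S3), so
$$\zeta=\tfrac12\big((D-10)^2-D\big)\eta .$$
Comparing the two expressions gives $m=8(6-D)$. Thus $D=5$ and $m=8$.

For $D=6$, the only surviving trace is that of $\omega=\gamma_6c$, and the comparison gives $\mathrm{tr}(\omega)\,\eta=m\,\omega\eta$. The eigenvalues of $\omega$ are $\pm i$, so $|\mathrm{tr}\,\omega|=m$. Therefore $\omega$ is a scalar on $W^*$, and $W$ is chiral.

The argument is symmetric in $W$ and $W^*$. ∎

**Proof of Lemma 3.** Polarization gives $\varphi_a(u')\gamma^au+\varphi_a(u)\gamma^au'=0$. Multiply by $\gamma_b$ and take the trace in $u$. With $m=\dim U$, this yields
$$m\,\varphi_b(u')+\varphi_a(\gamma_b\gamma^au')=0 .$$
Define $\psi(w)=\varphi_a(\gamma^aw)$ for $w\in U^\sharp$. The last equation becomes
$$(m+2)\,\varphi_b(u')=\psi(\gamma_bu').$$
Setting $u'=\gamma^bw$ and summing over $b$ gives $(m+2)\psi=D\psi$. Hence $\psi=0$, and then $\varphi=0$. ∎

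**Proof of Lemma 4.** Complete $e$ to a hyperbolic plane, and let $i,j$ label an orthonormal basis of its orthogonal complement. Since $\hat eu=\hat eu'=0$, only these $D-2$ directions contribute:
$$\sigma(\gamma^iu')\gamma_iu=\sigma(\gamma^iu)\gamma_iu' .$$
The space $U_e=\ker\hat e\cap U$ is spinorial for $\mathfrak{so}(D-2)$, and $D-2\ge3$. Multiply by $\gamma_j$ and take the trace in $u\in U_e$. By (S3),
$$\dim U_e\cdot\sigma(\gamma_ju')=\sigma(\gamma^i\gamma_j\gamma_iu')=(4-D)\,\sigma(\gamma_ju').$$
Since $\dim U_e+D-4>0$, the functional $\sigma$ vanishes on $\gamma_jU_e=\hat eU$. The null vectors span $V$, so the spaces $\hat eU$ span $U^\sharp$. Hence $\sigma=0$. ∎

## References

[1] R. Fioresi, E. Latini, A. Marrani, *Klein and Conformal Superspaces, Split Algebras and Spinor Orbits*, arXiv:1603.09063.

[2] R. Fioresi, E. Latini, *The symplectic origin of conformal and Minkowski superspaces*, J. Math. Phys. **57** (2016) 022307.

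[3] J. C. Baez, J. Huerta, *Division Algebras and Supersymmetry I*, arXiv:0909.0551.

[4] Yu. I. Manin, *Gauge Field Theory and Complex Geometry*, Springer, 1988.

[5] R. Fioresi, M. A. Lledó, V. S. Varadarajan, *The Minkowski and conformal superspaces*, J. Math. Phys. **48** (2007) 113505.

[6] N. Boulanger, Y. Herfray, N. Parrini, *Conformal boundaries of Minkowski superspace and their super cuts*, JHEP **02** (2024) 177.

[7] R. Fioresi, E. Latini, A. Marrani, *Quantum Klein Space and Superspace*, SIGMA **14** (2018) 066.

[8] W. Nahm, *Supersymmetries and their representations*, Nucl. Phys. **B135** (1978) 149.

[9] S. Shnider, *The superconformal algebra in higher dimensions*, Lett. Math. Phys. **16** (1988) 377–383.

[10] A. Altomani, A. Santi, *Classification of maximal transitive prolongations of super-Poincaré algebras*, arXiv:1212.1826.

[11] B. Kruglikov, A. Santi, D. The, *Symmetries of supergeometries related to nonholonomic superdistributions*, arXiv:2104.04378.

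[12] F. Hahner, S. Raghavendran, I. Saberi, B. R. Williams, *Local superconformal algebras*, arXiv:2410.08176.

[13] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. **10** (1970) 1–82.

[14] P. S. Howe, *Weyl Superspace*, hep-th/9707184.

[15] P. Deligne, *Notes on spinors*, in *Quantum Fields and Strings: A Course for Mathematicians*, Vol. 1, AMS, 1999.

[16] C. Carmeli, L. Caston, R. Fioresi, *Mathematical Foundations of Supersymmetry*, EMS, 2011.
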